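\documentclass[11pt,a4paper,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{algorithm,algpseudocode}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}
\newcommand{\af}{\textsc{AF}\xspace}
\newcommand{\afs}{\textsc{AFs}\xspace}
\newcommand{\maf}{\textsc{MAF}\xspace}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lca}{lca}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Balanced Groups for Rooted Maximum Agreement Forests\\ on Any Number of Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shi, Peng, Zeng, Liu, Feng, and Wang recently showed that a maximum
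agreement forest of two rooted binary phylogenetic trees can be found in
$O^*(1.7743^{k^*})$ time, and in $O^*((\varphi+\varepsilon)^{k^*})$ time
for every $\varepsilon>0$. Here $k^*+1$ is the optimum number of
components and $\varphi=(1+\sqrt5)/2$. We strengthen this theorem in two
ways. Our main result removes the restriction to two trees: a
deterministic algorithm handles any number of rooted binary trees in
$O^*(1.694^{k^*})$ time, with polynomial dependence on the number of
trees. The previous bound for three or more trees was $O^*(2.42^{k^*})$.
The algorithm also accepts forests, and its parameter then counts only
the components that the input does not already force. For two trees, we
lower the base from $\varphi+\varepsilon$ to
$\varphi^{2/3}+\varepsilon$, where $\varphi^{2/3}<1.379$, using only
polynomial space.
\end{abstract}

\section{Introduction}

Trees inferred from different genes of the same species often conflict.
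An \emph{agreement forest} (\af) records what they share. It is a
partition of the label set $X$ whose blocks have the same rooted topology
in all input trees and span disjoint subtrees in each of them. The
\emph{order} of an \af is its number of blocks, and a \emph{maximum
agreement forest} (\maf) has the smallest possible order. For two rooted
binary trees with an added root label, this order is one more than the
rooted subtree prune and regraft (rSPR) distance, and computing it is
NP-hard~\cite{BS}.

A data set usually supplies more than two gene trees. We therefore let
the number $t$ of trees be part of the input. Throughout, $n=|X|$,
$\varphi=(1+\sqrt5)/2$, and $O^*$ hides factors polynomial in $n$ and $t$.

\subsection{Related Work}

In this overview, $k$ is the order of an \maf minus one.

{\bf Two Trees}.
Whidden et al.~\cite{WBZ} obtained $O^*(2.42^k)$ time by branching on
cherries. Chen et al.~\cite{CFW} lowered the base to $2.344$, and Mestel
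et al.~\cite{MCKM} lowered it to $2.3391$ by also branching on overlapping
components. The work closest to ours is that of Shi et al.~\cite{Shi26},
who reach base $1.7743$ and, in the limit, base $\varphi$. They split one
tree at a center that is balanced for an unknown optimum, record the cut
connections with marker leaves, and separate the second input by a
two-color branching process. The resulting solver is then composed with
itself. We use their markers and their idea of composition throughout, and
their two-color process in Section~\ref{sec:two}.

{\bf Multiple Trees}.
For any number of rooted binary trees, the bound $O^*(6^k)$ of Chen and
Wang~\cite{CW} was improved to $O^*(3^k)$ in~\cite{Shi14}. It was then
improved to $O^*(2.42^k)$ in~\cite{Shi18}, by an algorithm that also allows
hard polytomies. Kelk et al.~\cite{KMI}, who recently gave the first
explicit kernel for multiple trees, report the same bound. The analysis
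of~\cite{Shi26} does not carry over to this setting. It pays for
separating one other input, whereas a label partition must now be enforced
in all of them.

\subsection{Our Contributions}

We work with a sequence $\cF=(F_1,\ldots,F_t)$ of rooted binary
$X$-forests, and write $m(\cF)$ for the order of an \maf. The
\emph{component partition} of $\cF$ puts two labels together if they share
a component in every $F_i$. Its number of blocks, $\sigma_{\max}(\cF)$, is
the lower bound on $m(\cF)$ used for pairs in~\cite{Shi26}. The
\emph{gap} of $\cF$ is $k^*=m(\cF)-\sigma_{\max}(\cF)$. For trees,
$k^*=m(\cF)-1$. Our algorithm has three ingredients.

\begin{enumerate}
\item {\bf Dividing the labels into many balanced groups.}
After a polynomial number of guesses, the labels form a constant number of
groups, each holding a small fraction of the gap. A group is cheap to
solve alone, but different groups compete for edges. Whenever the solution
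on one group uses an edge, it forces the other groups to split there.

\item {\bf Eliminating a group that forces many splits.}
We give a branching procedure that solves one group and removes it. A split
inside the group costs a factor $\varphi^2$. By exchange arguments, a
split forced outside the group costs only $\sqrt\varphi$. Elimination is
thus efficient when the second kind of split is frequent enough.

\item {\bf Sweeping the groups when few splits are forced.}
If no group can be eliminated efficiently, then the total number of forced
splits, summed over pairs of groups, is at most about $1.52k^*$. We resolve
the competition within each pair using one bit per forced split. A dynamic
program visits the groups in turn and remembers only about half of these
bits at any time.
\end{enumerate}

Let $\lambda=\log_2\varphi$. The last two ingredients balance at the
positive root $\gamma$ of
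\begin{equation}\label{eq:gamma}
  2\gamma^2+(1-\lambda)\gamma-2\lambda=0 .
\end{equation}
Numerically, $\gamma=0.7602\ldots$ and $2^\gamma=1.6938\ldots$

\begin{theorem}\label{thm:main}
Let $\cF$ consist of any number of rooted binary $X$-forests, and let
$k^*=m(\cF)-\sigma_{\max}(\cF)$. For every fixed $\varepsilon>0$, a
deterministic algorithm finds an \maf for $\cF$ in
$O^*((2^\gamma+\varepsilon)^{k^*})$ time. In particular, an \maf for any
number of rooted binary trees can be found in $O^*(1.694^{k^*})$ time.
\end{theorem}

The base in Theorem~\ref{thm:main} is below $1.7743$ but above $\varphi$.
For two inputs, the same groups lead to a base well below $\varphi$, and no
tables are needed.

\begin{theorem}\label{thm:two}
Let $T_1,T_2$ be rooted binary $X$-trees, and let $k^*=m(T_1,T_2)-1$. For
every fixed $\varepsilon>0$, a deterministic algorithm finds an \maf in
$O^*((\varphi^{2/3}+\varepsilon)^{k^*})$ time and polynomial space. In
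particular, $O^*(1.379^{k^*})$ time suffices.
\end{theorem}

As in~\cite{Shi26}, the polynomial factors depend on $\varepsilon$. Encoding
the root label as a leaf preserves the \maf
order~\cite[Appendix~A]{Shi26}, which gives the following consequence.

\begin{corollary}
The rSPR distance $d$ of two rooted binary trees can be computed in
$O^*(1.379^d)$ time and polynomial space.
\end{corollary}

{\it Organization.}
Section~\ref{sec:pre} fixes the notation, and Section~\ref{sec:groups}
constructs the groups. Sections~\ref{sec:sep} and~\ref{sec:elim} show how to
separate two groups and how to eliminate one. Section~\ref{sec:alg} proves
Theorem~\ref{thm:main}, and Section~\ref{sec:two} proves
Theorem~\ref{thm:two}.

\section{Preliminaries and Problem Formulations}\label{sec:pre}

An \emph{$X$-forest} $F$ is a collection of rooted binary trees whose leaves
are bijectively labeled by $X$. It has $\ord(F)$ components, and $F[Y]$ is
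its restriction to $Y\subseteq X$. After an edge deletion or a restriction,
we remove unlabeled vertices without children and suppress vertices with
one child. A \emph{cherry} is a pair of leaves with a common parent. An
\emph{edge of $\cF$} is an edge of one of its forests, and $L_e$ is the set
of labels below the edge $e$.

\subsection{States and Side Instances}

Let $\cP$ be the component partition of $\cF$. A \emph{state} is a
partition of $X$ that refines $\cP$. A block $B$ of a state \emph{uses} an
edge $e$ if $\varnothing\ne B\cap L_e\ne B$. Equivalently, $e$ lies in the
subtree spanned by $B$. To \emph{split} a block along a set $S$ is to
replace it by its nonempty parts inside and outside $S$. Splitting along an
edge $e$ means splitting along $L_e$.

An \af is a state in which no edge is used by two blocks and
$F_1[B],\ldots,F_t[B]$ are isomorphic for every block $B$. This is the usual
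definition. Indeed, two spanned subtrees that share a vertex each contain
two of the at most three edges at that vertex, so they share an edge.

Let $Y$ be a union of blocks of a state $\cQ$, and let $\cQ_Y$ be the set of
these blocks. The \emph{side instance} $\cF[\cQ_Y]$ consists of the forests
$F_i[Y]$ and one further forest, whose components are the trees $F_1[B]$
with $B\in\cQ_Y$. Its component partition is $\cQ_Y$, and its \afs are the
\afs on $Y$ that refine $\cQ_Y$.

The state $\cQ$ \emph{separates} two disjoint unions of blocks $Y,Z$ if no
edge is used by both $\cQ_Y$ and $\cQ_Z$. Every refinement of $\cQ$ then
separates them too. If $\cQ$ separates every two parts of a partition of
$X$, then any \afs for the corresponding side instances together form an
\af for $\cF$.

\subsection{Solvers and Weighted Search Trees}

A \emph{solver} takes an instance $\cF$ and a budget $\kappa\ge0$. It always
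returns an \af, and this \af is an \maf whenever the gap is at most
$\kappa$. We may assume $\kappa\le n$. To find an \maf when $k^*$ is unknown,
try $\kappa=0,1,\ldots$ until the returned order is at most
$\sigma_{\max}(\cF)+\kappa$. This does not change the exponential base.

A \emph{weighted search tree} has bounded degree and polynomial depth, and
the children of a node can be computed in polynomial time. Its root has
weight one, and the weights of the children of a node sum to at most the
weight of that node. Hence at most $1/\omega$ leaves, and at most $1/\omega$
nodes on each level, have weight at least $\omega$. Depth-first search lists
these leaves in $O^*(1/\omega)$ time and polynomial space.

\section{Markers and Balanced Groups}\label{sec:groups}

In this section we cut the first forest into small parts while keeping track
of a target \maf.

\subsection{Local operations}

We use two operations at an edge $e_1$ of $F_1$. The second is the parallel
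marker operation of~\cite{Shi26}, performed in all forests at once. Two
labels specify its position in every other forest, so the number of choices
does not depend on $t$.

\begin{itemize}
\item \emph{Deletion.} Delete $e_1$ from $F_1$.
\item \emph{Marking.} Choose labels $u,v$, possibly equal. For $i>1$, let
$e_i$ be the edge entering $\lca_{F_i}(u,v)$, and discard the choice if some
$e_i$ does not exist. Take two new labels $\mu,\nu$. In every $F_i$, remove
the subtree below $e_i$ and put a leaf $\nu$ in its place. Then form a new
component by making the removed subtree and a leaf $\mu$ the children of a
new root.
\end{itemize}

\begin{lemma}\label{lem:marker}
\leavevmode
\begin{enumerate}[(i)]
\item An \af for the new instance can be converted in polynomial time into
an \af for the old one. The order stays the same for a deletion and
decreases by at least one for a marking.
\item Let $G$ be an \maf for the old instance. If $G$ does not use $e_1$, it
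is an \maf after the deletion of $e_1$. If a block $C\in G$ uses $e_1$, then
after a suitable marking at $e_1$ we obtain an \maf by replacing $C$ with
$(C\cap L_{e_1})\cup\{\mu\}$ and $(C\setminus L_{e_1})\cup\{\nu\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims are immediate for a deletion. After a marking, $\mu$ and $\nu$
lie in different components, and hence in different blocks $A\cup\{\mu\}$
and $A'\cup\{\nu\}$ of any \af. If $A$ or $A'$ is empty, remove both
markers. Otherwise replace the two blocks by $A\cup A'$. In each old forest,
the restriction to $A\cup A'$ arises from the common tree on $A'\cup\{\nu\}$
by substituting the common tree on $A$ for $\nu$. The merged block uses only
$e_i$ and edges that were used by the two blocks. This proves~(i).

For~(ii), the set $A=C\cap L_{e_1}$ consists of the labels below a nonroot
vertex of the common tree on $C$. Choose $u,v\in A$ whose least common
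ancestor is this vertex. Then every $e_i$ exists and $C\cap L_{e_i}=A$. Since
$C$ uses $e_i$, no other block is affected by the marking. Each of the two new
blocks has the same topology in all forests, and uses only new edges and edges
used by $C$. We obtain an \af of order $|G|+1$, which is optimal by~(i).
\end{proof}

A sequence of operations \emph{follows} $G$ if each operation is chosen as
in~(ii). We continue to write $G$ for the transformed target. Such a sequence
does not increase $|G|-\ord(F_1)$.

\subsection{Balanced groups}

Fix an integer $q\ge3$, and let $c_q=q\lceil\log_{4/3}q\rceil$. A
\emph{grouping} performs at most $c_q$ operations, lists the components of
the resulting first forest in a fixed order, and divides the list into at most
$q$ intervals. The label sets $X_1,X_2,\ldots$ of the intervals are the
\emph{groups}. For fixed $q$, there are polynomially many groupings.

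\begin{lemma}\label{lem:tokens}
Suppose that at most $q\Delta$ tokens lie on the blocks of an \maf $G$, with
at most $\Delta/12$ on each block. Whenever a marking divides a block, let its
tokens be shared between the two parts in any prescribed way. Then some
grouping that follows $G$ leaves at most $2\Delta$ tokens in each group.
\end{lemma}

\begin{proof}
Consider a component of $F_1$ with $N>\Delta$ tokens, and place the tokens of
each block on one of its labels. Starting at the root, move to the heavier
child until the current subtree has at most $2N/3$ tokens. This subtree has
more than $N/3$ tokens. Operate at the edge entering it, following $G$. At most
one block uses this edge, so each of the two resulting components has at most
$2N/3+\Delta/12\le3N/4$ tokens.

In one round, do this for every component with more than $\Delta$ tokens.
There are fewer than $q$ such components, and none remains after
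$\lceil\log_{4/3}q\rceil$ rounds. Now scan the list of components and close an
interval as soon as it has more than $\Delta$ tokens. Fewer than $q$ intervals
are closed, and each interval has at most $2\Delta$ tokens.
\end{proof}

For a budget $\kappa$, we write from now on
\[
  d=\lceil2\kappa/q\rceil+c_q+24 .
\]

\begin{corollary}\label{cor:groups}
Let $G$ be an \maf with $|G|\le\ord(F_1)+\kappa$. After some grouping that
follows $G$, every group satisfies $|G_{X_i}|\le\ord(F_1[X_i])+d$.
\end{corollary}

\begin{proof}
In each component of $F_1$, give one token to every block but one. When a
marking divides a block, regard one part as the old block, which keeps any
token, and the other part as new. Apply Lemma~\ref{lem:tokens} with
$\Delta=\kappa/q+12$. Each final component contains at most one old block
without a token, and there are at most $c_q$ new blocks in total.
\end{proof}

\section{Separating Two Groups}\label{sec:sep}

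Let $Y,Z$ be disjoint unions of blocks of $\cP$. For an \af $G$, let
$r_Y(G)=|G_Y|-|\cP_Y|$. Let $w_{YZ}(G)$ be the number of blocks added when
$\cP_Z$ is split along all edges used by $G_Y$. These are the splits that $Y$
\emph{forces} in $Z$: since $G_Z$ uses none of these edges, it refines the
resulting partition. Note that $w_{YZ}(G)$ depends only on $G_Y$, and does not
increase when $G_Y$ is refined.

\subsection{The separation tree}

As in~\cite{MCKM}, we branch on which side gives up a contested edge. The
nodes of the \emph{separation tree} for $(Y,Z)$ are partitions of $Y\cup Z$,
and its root is $\cP_{Y\cup Z}$. A node that separates $Y$ and $Z$ is a leaf.
At any other node, take the first edge $e$, in a fixed order, that is used by
both sides. One child splits all blocks in $Y$ along $e$, and the other splits
all blocks in $Z$ along $e$. A node has \emph{type} $(a,b)$ if $a$ blocks have
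been added in $Y$ and $b$ blocks in $Z$.

Each step adds at least one block on the side that is split. Giving a node of
type $(a,b)$ the weight $(1/4)^a(3/4)^b$ therefore yields a weighted search
tree.

\begin{lemma}\label{lem:sep}
For every \af $G$, the partition $G_{Y\cup Z}$ refines a leaf of type $(a,b)$
with $a\le r_Y(G)$ and $b=w_{YZ}(G)$. The same holds with the roles of the
sides exchanged.
\end{lemma}

\begin{proof}
At each node, split $Z$ if $G_Y$ uses the chosen edge, and split $Y$ otherwise.
Then $G_{Y\cup Z}$ refines every node on the path, so $a\le r_Y(G)$. The side
$Z$ is split only along edges used by $G_Y$. Conversely, each such edge is used
by the $Y$-side of the leaf, and hence not by its $Z$-side. Thus
$b=w_{YZ}(G)$.
\end{proof}

\subsection{Short separation lists}

The target may use a contested edge on neither side. The next lemma shows that
we need not pay for such edges. Its lists play a role similar to that of the
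separating collections in~\cite{FLPS}.

\begin{lemma}\label{lem:list}
Given nonnegative integers $a,b,L$, we can compute in $O^*(2^{O(L)})$ time a
list of at most $(2L+1)2^{a+b}$ leaves of the separation tree with the following
property. If an \af $G$ satisfies
\[
  r_Y(G)+r_Z(G)\le L,\qquad w_{ZY}(G)\le a,\qquad w_{YZ}(G)\le b,
\]
then $G_{Y\cup Z}$ refines a member of the list.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of leaves that add at most $L$ blocks. They have depth
at most $L$, so $|\Lambda|\le2^L$. Take $A\in\Lambda$ that adds at most $b$
blocks in $Z$, and $A'\in\Lambda$ that adds at most $a$ blocks in $Y$. Call
their common refinement $U$ a \emph{candidate} if it adds at most $L$ blocks.
There are at most $4^L$ candidates. By Lemma~\ref{lem:sep}, every $G$ as in the
statement refines one of them on $Y\cup Z$. It suffices to find a list such that
every candidate refines one of its members.

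Fix a candidate $U$, and call a node \emph{good} if $U$ refines it. The root is
good. Since $U$ separates the sides, every good internal node has a good child.
Suppose that only the child that splits $Z$ is good, and let $e$ be the chosen
edge. Then $U_Y$ uses $e$. Hence $A_Y$ uses $e$, and $A_Z$ does not.

Let $e_1,\ldots,e_j$ be the edges at such nodes along a path of good nodes. When
$e_h$ is chosen, it is used by a block of the current $Z$-side, and this side
refines the split of $\cP_Z$ along $e_1,\ldots,e_{h-1}$. Splitting $\cP_Z$ along
$e_1,\ldots,e_j$ in turn therefore adds at least $j$ blocks. The result is
refined by $A_Z$, so $j\le b$. Symmetrically, the path has at most $a$ nodes at
which only the child that splits $Y$ is good.

A walk from the root that chooses each child with probability $1/2$ therefore
reaches a good leaf with probability at least $2^{-a-b}$. All good leaves belong
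to $\Lambda$, and the walk does not depend on $U$. By averaging, for any nonempty
set of candidates there is a leaf in $\Lambda$ that is refined by at least a
$2^{-a-b}$ fraction of them. Repeatedly choose such a leaf and discard the
candidates that refine it. After $(2L+1)2^{a+b}$ choices, at most
$4^L\exp(-2L-1)<1$ candidates remain.
\end{proof}

\section{Eliminating One Group}\label{sec:elim}

Let $Y$ be a union of blocks of $\cP$, and let $Z=X\setminus Y$. We now solve
$Y$ completely while separating it from $Z$. The rules extend the cherry
branching of~\cite{WBZ,Shi18}. The additional cases and the unequal weights
serve to make splits in $Z$ cheap.

\begin{lemma}\label{lem:elim}
There is a weighted search tree, the \emph{elimination tree} for $Y$, with the
following properties.
\begin{enumerate}[(i)]
\item Each leaf gives a state $\cQ$ that separates $Y$ and $Z$, and $\cQ_Y$ is
an \af on $Y$.
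\item A leaf of type $(a,b)=(|\cQ_Y|-|\cP_Y|,\,|\cQ_Z|-|\cP_Z|)$ has weight
$\varphi^{-2a-b/2}$.
\item For every \maf $G$, there are a leaf $\cQ$ and an \maf $G^*$ refining
$\cQ$ such that $G^*_Y=\cQ_Y$ and $G^*_Z$ refines $G_Z$. Moreover, every union
$U\subseteq Z$ of blocks of $\cP$ satisfies
\begin{equation}\label{eq:monotone}
  r_U(G^*)+w_{UY}(G^*)\le r_U(G)+w_{UY}(G).
\end{equation}
\end{enumerate}
\end{lemma}

The proof occupies the rest of this section. During the search, some labels of
$Y$ are temporarily removed, so the current state $\cQ$ is a partition of the
remaining labels. The forests themselves are never changed.

\subsection{Joins and exchanges}

Let $B\subseteq Y$ be a block of $\cQ$ with at least two labels, and let
$\{u,v\}$ be a cherry of $F_1[B]$. Let $E_u$ be the set of edges $e$ of $\cF$
with $L_e\cap\{u,v\}=\{u\}$, and define $E_v$ symmetrically. For
$e\in E_u\cup E_v$, put $S_e=L_e\setminus\{u,v\}$. A set $K$ with
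$\{u,v\}\subseteq K\subseteq B$ has $\{u,v\}$ as a cherry in all forests exactly
when it misses every $S_e$.

Let $\cQ^{uv}$ be obtained by splitting $\cQ$ along all sets $S_e$. To
\emph{join} $u$ and $v$, pass to $\cQ^{uv}$ and remove $v$. To \emph{detach} a
label, make it a singleton block.

\begin{lemma}\label{lem:join}
\leavevmode
\begin{enumerate}[(i)]
\item Let $G$ be an \af refining $\cQ$. If $u$ and $v$ share a block of $G$,
then $G$ refines $\cQ^{uv}$. Otherwise one of them is a singleton of $G$.
\item Consider an \af on the current labels other than $v$ that refines
$\cQ^{uv}$ on these labels. Adding $v$ to the block of $u$ gives an \af, and every
newly used edge lies in $E_u\cup E_v$. The same holds with $u$ and $v$ exchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
A block of $G$ containing $u$ and $v$ has them as a cherry in $F_1$, and hence
in all forests. It therefore misses every $S_e$. It also uses every edge of
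$E_u\cup E_v$, so no other block is split along any $S_e$. If instead $u$ and
$v$ lay in two different non-singleton blocks, both blocks would use the edge of
$F_1$ entering $\lca_{F_1}(u,v)$. This proves~(i).

In~(ii), the enlarged block misses every $S_e$. In each forest, its topology thus
arises by replacing $u$ with the cherry $\{u,v\}$. A newly used edge has exactly
one of $u,v$ below it. No other block uses such an edge $e$, because that block
contains neither label and is not split along $S_e$.
\end{proof}

By~(ii), the removed labels can be restored, in reverse order, to any \af that
refines the current state. This does not change its order.

Suppose that $u$ and $v$ lie in different blocks of an \af $G$ refining $\cQ$.
An \emph{exchange} splits $G$ along all sets $S_e$ and then merges the blocks of
$u$ and $v$. One of these two blocks is a singleton, so the result is an \af
refining $\cQ^{uv}$ by Lemma~\ref{lem:join}. The exchange is \emph{safe} if the
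splitting adds at most one block. A safe exchange does not increase the order.

\begin{lemma}\label{lem:one}
If $\cQ^{uv}$ divides a block $B'$ of $\cQ$ into exactly two parts, then the
splitting step of an exchange adds at most one block inside $B'$.
\end{lemma}

\begin{proof}
It suffices to find an edge $f$ such that one of the parts is $B'\cap L_f$, since
at most one block of $G$ uses $f$. If $B'\ne B$, take any edge of $E_u\cup E_v$
used by $B'$.

If $B'=B$, let $C$ be the part that avoids $u$ and $v$. Every set $S_e\cap B$ is
then empty or equal to $C$. By symmetry, assume that $L_e\cap B=C\cup\{u\}$ for an
edge $e$ of $F_i$. Consider the two children of the corresponding vertex of
$F_i[B]$. The labels below the child containing $u$ form a proper subset of
$C\cup\{u\}$, and this subset is $L_{e'}\cap B$ for some $e'\in E_u$. It must
therefore be $\{u\}$. The other child has label set $C$ and supplies $f$.
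\end{proof}

\subsection{The branching rules}

Start from $\cP$. Multiply the weight by $\varphi^{-2}$ for each block added in
$Y$, and by $\varphi^{-1/2}$ for each block added in $Z$. If all blocks in $Y$ are
singletons, restore the removed labels and stop. Otherwise choose $B,u,v$ as
above. Suppose that passing to $\cQ^{uv}$ adds $p$ blocks inside $B$ and $s$
blocks elsewhere. Exactly one of the following rules applies.

\medskip
\noindent\textbf{Rule 1} ($p+s\le1$). Join $u$ and $v$.

\medskip
\noindent\textbf{Rule 2} ($p=0$ and $s\ge2$).
\begin{enumerate}[(a)]
\item Suppose that, for one of the two labels, say $u$, splitting the blocks other
than $B$ along $E_u$ adds at least two blocks. Either detach $u$ or make these
splits.
\item Otherwise, either detach $u$ or join $u$ and $v$.
\end{enumerate}

\noindent\textbf{Rule 3} ($p=s=1$). Let $B'\ne B$ be the other block that is
divided, and let $e\in E_u\cup E_v$ be used by $B'$. Name the labels so that
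$e\in E_u$.
\begin{enumerate}[(a)]
\item If $L_e\cap B=\{u\}$, either detach $u$ or join $u$ and $v$.
\item Otherwise, either detach $v$ or join $u$ and $v$.
\end{enumerate}

\noindent\textbf{Rule 4} ($p\ge2$, or $p=1$ and $s\ge2$). Detach $u$, or detach
$v$, or join $u$ and $v$.

\begin{proof}[Proof of Lemma~\ref{lem:elim}]
Every step adds a block or removes a label, so the depth is $O(n)$. Rule~1 does
not increase the weight. For Rules~2, 3, and~4, the weights of the children,
relative to their parent, sum to at most
\[
  \varphi^{-2}+\varphi^{-1}=1,\qquad
  \varphi^{-2}+\varphi^{-5/2}<1,\qquad
  2\varphi^{-2}+\varphi^{-3}=1,
\]
respectively. We thus have a weighted search tree that satisfies~(ii).

By Lemma~\ref{lem:join}(ii), the restored blocks in $Y$ form an \af. Each edge
that they use belongs to $E_u\cup E_v$ for some join, and the blocks in $Z$ were
split along that edge. This proves~(i).

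For~(iii), we descend the tree while maintaining a target that refines the current
state and becomes an \maf when the removed labels are restored. Initially the
target is $G$. If the rule offers to detach a singleton of the target, take that
branch. Assume from now on that it does not.

In Rule~2(a), the target block of $u$ is then not a singleton. Since $p=0$, it uses
every edge of $E_u$. No other target block uses these edges, so the second branch
preserves the target.

In all other cases we take the join. If $u$ and $v$ share a target block,
Lemma~\ref{lem:join}(i) shows that the target is preserved. Otherwise we first
perform an exchange, which is safe for the following reasons.

\begin{itemize}
\item \emph{Rule 1.} This is immediate from Lemma~\ref{lem:one}.
\item \emph{Rule 2(b).} Nothing is split inside $B$. The target block of $u$ uses
all of $E_u$, so these edges split no other target block. The edges of $E_v$ divide
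at most one other block of $\cQ$, and only into two parts. As in
Lemma~\ref{lem:one}, they add at most one target block.
\item \emph{Rule 3(a).} The target block of $u$ is not a singleton, so it uses $e$.
Hence no target block inside $B'$ is split. Lemma~\ref{lem:one} applies to $B$.
\item \emph{Rule 3(b).} Here $L_e\cap B=C\cup\{u\}$, where $C$ is the part split
off from $B$. Since $v$ is not a singleton, $u$ is one. A target block inside $B$
that is split therefore meets both $C$ and $B\setminus(C\cup\{u\})$, and so uses
$e$. A target block inside $B'$ that is split also uses $e$. Thus at most one target
block is split, and it is split into two parts.
\end{itemize}

Let $G^*$ be the restored target at the leaf $\cQ$ that we reach. Then
$G^*_Y=\cQ_Y$. Exchanges merge blocks only inside $Y$, so $G^*_Z$ refines $G_Z$.

It remains to check~\eqref{eq:monotone} for a single exchange. If the target does
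not change on $U$, neither term changes. Otherwise exactly one block in $U$ is
split in two, and $r_U$ increases by one. This block used an edge of $E_u\cup E_v$.
Before the exchange, the partition of $Y$ that defines $w_{UY}$ therefore put $u$
and $v$ in different blocks. After the exchange, this partition is defined by a
subset of the earlier edges. It keeps $u$ and $v$ together, because the new target
refines it. Hence $w_{UY}$ decreases by at least one.
\end{proof}

Take $Y=X$, list the leaves of weight at least $\varphi^{-2\kappa}$, and return one
with the fewest blocks. If there is none, return the partition into singletons. This
gives our initial solver.

\begin{corollary}\label{cor:base}
There is a solver $\cA_0$ that runs in $O^*(\varphi^{2\kappa})$ time and polynomial
space.
\end{corollary}

\section{The Balanced-Group Algorithm}\label{sec:alg}

The algorithm branches when many splits are forced, and uses dynamic programming
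otherwise. Alternatives of this kind are familiar from graph problems~\cite{FGSS}.

Consider an instance after a grouping, with component partition $\cP$. Each group is
a union of blocks of $\cP$. For an \af $G$, abbreviate
\[
  r_i=r_{X_i}(G),\qquad w_{ij}=w_{X_iX_j}(G),\qquad
  w_i=\sum_{j\ne i}w_{ij}=w_{X_i,X\setminus X_i}(G).
\]
We call $G$ \emph{tame} if $r_i+w_i\le5d$ for every $i$.

\subsection{Sweeping the groups}

\begin{lemma}\label{lem:order}
Let a graph on at most $q$ vertices have nonnegative edge weights with total at most
$M$, and weighted degrees at most $D$. Its vertices can be ordered so that the edges
leaving any prefix have total weight at most $M/2+\sqrt{DM\ln q}$.
\end{lemma}

\begin{proof}
Insert the vertices $1,2,\ldots$ one by one, each at the left or the right end of the
current order according to a fair coin. Every nontrivial prefix cut is the cut of one
of at most $2q$ sets. Each of these sets consists of the vertices larger than some $s$
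that were inserted on a specified side.

Fix $s$ and the side. Let $b_v$ be the weight of the edges from $v$ to smaller
vertices. These edges contribute between $0$ and $b_v$ to the cut. Their contribution
is zero if $v\le s$. Otherwise its expectation, given the earlier coins, is $b_v/2$. We
have $\sum b_v\le M$ and $\sum b_v^2\le DM$. By the Azuma--Hoeffding
inequality~\cite{McD}, the cut exceeds the stated bound with probability at most
$q^{-2}$. A union bound finishes the proof, since $2q\cdot q^{-2}<1$.
\end{proof}

\begin{lemma}\label{lem:sweep}
There is a procedure \textsc{Sweep} that returns an \af for a grouped instance. It
returns an \maf whenever some tame \maf satisfies $\sum_iw_i\le(2\gamma+1/q)\kappa$.
Its running time is $O^*(2^{(\gamma+\varepsilon_q)\kappa})$, where
$\varepsilon_q\to0$ as $q\to\infty$.
\end{lemma}

\begin{proof}
Let $M=(2\gamma+1/q)\kappa\le2\kappa$. Try all nonnegative integer matrices $(w_{ij})$
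with row sums at most $5d$ and total at most $M$. There are polynomially many. Call a
group $X_h$ \emph{heavy} if $\sum_iw_{ih}>\kappa/\sqrt q$, and \emph{light} otherwise.
At most $2\sqrt q$ groups are heavy. A \emph{selection} consists of the following
choices.
\begin{itemize}
\item For each heavy group $X_h$, choose a leaf of the separation tree for
$(X_h,X\setminus X_h)$ that adds at most $5d$ blocks. There are at most $2^{5d}$ such
leaves.
\item For each pair of light groups $X_i,X_j$, choose a member of the list given by
Lemma~\ref{lem:list} for $(X_i,X_j)$, with $a=w_{ji}$, $b=w_{ij}$, and $L=10d$.
\end{itemize}
On each group, take the common refinement of $\cP$ and all chosen partitions. The
resulting state separates every two groups. Run $\cA_0$ with budget $5d$ on each side
instance, and call the returned order the \emph{cost} of that group. The returned
forests together form an \af.

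Suppose that $(w_{ij})$ is the matrix of a tame \maf $G$. By Lemmas~\ref{lem:sep}
and~\ref{lem:list}, $G$ refines the state of some selection. The side instance on $X_i$
then has gap at most $r_i\le5d$, so its cost is at most $|G_{X_i}|$. A selection of
minimum total cost therefore gives an \maf. The procedure returns the best \af over all
matrices, or the partition into singletons if there is no selection.

To find a cheapest selection, enumerate the at most $2^{10d\sqrt q}$ choices for the
heavy groups. With these fixed, the cost of a heavy group is determined. The cost of a
light group depends only on the choices for the pairs containing it. Give the light pair
$\{i,j\}$ the weight $w_{ij}+w_{ji}$. The weighted degrees are at most
$D=5d+\kappa/\sqrt q$. Find an order as in Lemma~\ref{lem:order} by trying all orders.

For each prefix, keep a table indexed by the choices for the pairs leaving it. An entry
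stores the least total cost of the groups in the prefix, together with choices that attain
it. To add the next group, extend each entry by all choices for the pairs joining that
group to later ones. Then add its cost, and minimize over the choices for the pairs that no
longer leave the prefix.

There are at most $q^2$ pairs, so the factors $2L+1$ in the list sizes contribute only a
polynomial. Including the heavy groups, the construction of the lists, and the calls to
$\cA_0$, the running time is $O^*(2^\tau)$ with
\[
  \tau=M/2+\sqrt{DM\ln q}+D+O(d\sqrt q).
\]
Since $d=2\kappa/q+O_q(1)$, we have
$\tau\le\bigl(\gamma+O(q^{-1/4}\sqrt{\log q})\bigr)\kappa+O_q(1)$.
\end{proof}

We may assume that $\varepsilon_q\ge3/q$, so that
$\varphi^{2d}=O(2^{\varepsilon_q\kappa})$ for fixed $q$.

\subsection{The algorithm and its running time}

Algorithm~\ref{alg:main} combines the three procedures. It uses a given solver $\cA$ for
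the labels that remain after one group has been removed. An empty side contributes the
empty forest.

\begin{algorithm}[htbp]
\caption{\textsc{BG-Alg-MAF}$(\cF;\kappa)$ with side solver $\cA$}
\label{alg:main}
\small
\begin{algorithmic}[1]
\State add a new first forest whose components are the trees $F_1[B]$, $B\in\cP$;
\For{each grouping, with resulting instance $\cF'$ on label set $X'$}
  \State record the \af returned by \textsc{Sweep};
  \For{each group $X_i$ and all integers $a,b\ge0$ with $a+b\le\kappa$}
    \State $\mathcal L\gets\varnothing$;
    \If{$a\le d$ and $b>4d$}
      \State add to $\mathcal L$ the leaves of type $(a,b)$ of the separation
        tree for $(X_i,X'\setminus X_i)$;
    \EndIf
    \If{$b\ge2\gamma a+\kappa/q^2$}
      \State add to $\mathcal L$ the leaves of type $(a,b)$ of the elimination
        tree for $X_i$;
    \EndIf
    \For{each $\cQ\in\mathcal L$}
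      \State record $\cA_0(\cF'[\cQ_{X_i}];d)\cup
        \cA(\cF'[\cQ_{X'\setminus X_i}];\kappa-a-b)$;
    \EndFor
  \EndFor
\EndFor
\State convert every recorded forest into an \af for $\cF$ by
  Lemma~\ref{lem:marker}(i);
\State \Return one of minimum order.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:step}
Fix $q\ge3$, and let $\cA$ be a solver with running time $O^*(2^{\beta\kappa})$, where
$\beta\ge\gamma$. Then Algorithm~\ref{alg:main} is a solver with running time
$O^*(2^{\beta'\kappa})$, where
\[
  \beta'=\max\{\gamma+\varepsilon_q,\ \beta-(\beta-\gamma)/q^2\}.
\]
\end{theorem}

\begin{proof}
The forest added in the first line does not change the set of \afs, and its order is
$\sigma_{\max}(\cF)$. Every state in $\mathcal L$ separates its two sides, so every
recorded forest is an \af.

Suppose that the gap is at most $\kappa$, and take the grouping given by
Corollary~\ref{cor:groups}. The grouped instance has gap at most $\kappa$, and it has an
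\maf with $r_i\le d$ for all $i$. By Lemma~\ref{lem:marker}, every \maf for this instance
converts into an \maf for $\cF$. It remains to show that one is recorded.

If the \maf just found is not tame, then $w_i>4d$ for some $i$. By Lemma~\ref{lem:sep}, it
refines a leaf of the separation tree with $a\le d$ and $b>4d$. Then $a+b\le\kappa$, and
the two side instances have gaps at most $d$ and $\kappa-a-b$. Both are solved optimally,
and an \maf is recorded.

Otherwise a tame \maf exists. Choose one, $G$, that minimizes $\sum_iw_i(G)$. If
$w_i(G)\le2\gamma r_i(G)+\kappa/q^2$ for all $i$, then summing over the groups shows that
\textsc{Sweep} returns an \maf. We may therefore assume that
\[
  w_i(G)>2\gamma r_i(G)+\kappa/q^2
\]
for some $i$. Apply Lemma~\ref{lem:elim}(iii) with $Y=X_i$ to obtain an \maf $G^*$ and a
leaf $\cQ$ of type $(a,b)$. On every other group $X_j$, the forest $G^*$ refines $G$.
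Together with~\eqref{eq:monotone}, this gives
\[
  w_j(G^*)\le w_j(G),\qquad r_j(G^*)+w_j(G^*)\le r_j(G)+w_j(G)\le5d .
\]
Since $|G^*|=|G|$, we also have $a=r_i(G^*)\le r_i(G)$. If $w_i(G^*)<w_i(G)$, then $G^*$
would be tame and would contradict the choice of $G$. Hence $w_i(G^*)\ge w_i(G)$.

The blocks of $\cQ$ outside $X_i$ use no edge that is used by $G^*_{X_i}=\cQ_{X_i}$.
Therefore
\[
  b\ge w_i(G^*)\ge w_i(G)>2\gamma a+\kappa/q^2 .
\]
As $G^*$ refines $\cQ$, we have $a+b\le\kappa$, so the algorithm considers $\cQ$. Its side
instances have gaps $0$ and at most $\kappa-a-b$, and again an \maf is recorded.

For the running time, fix a grouping, a group, and a type $(a,b)$. There are polynomially
many such choices. If the separation tree is used, then $b\ge4a$, and the inverse weight of
a listed leaf is
\[
  4^a(4/3)^b\le2^{2a+0.416b}\le2^{0.76(a+b)}\le2^{\gamma(a+b)} .
\]
If the elimination tree is used, then $b\ge2\gamma a$. Equation~\eqref{eq:gamma} says that
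$2\lambda-\gamma=2\gamma(\gamma-\lambda/2)$. Hence
$(2\lambda-\gamma)a\le(\gamma-\lambda/2)b$, and the inverse weight is
\[
  \varphi^{2a+b/2}=2^{2\lambda a+\lambda b/2}\le2^{\gamma(a+b)} .
\]
In both cases $g=a+b$ satisfies $\kappa/q^2\le g\le\kappa$. Listing the leaves and solving
their sides takes
\[
  O^*\bigl(2^{\gamma g}(\varphi^{2d}+2^{\beta(\kappa-g)})\bigr)
  =O^*\bigl(2^{(\gamma+\varepsilon_q)\kappa}
     +2^{\beta\kappa-(\beta-\gamma)\kappa/q^2}\bigr)
\]
time. Lemma~\ref{lem:sweep} bounds the remaining work.
\end{proof}

\subsection{Recursive composition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $q$ so that $2^{\gamma+\varepsilon_q}\le2^\gamma+\varepsilon$. Start from $\cA_0$,
whose exponent is $\beta_0=2\lambda$. Let $\cA_{j+1}$ be Algorithm~\ref{alg:main} with side
solver $\cA_j$. By Theorem~\ref{thm:step}, the exponents satisfy
\[
  \beta_{j+1}-\gamma=\max\{\varepsilon_q,\ (1-q^{-2})(\beta_j-\gamma)\}.
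\]
They reach $\gamma+\varepsilon_q$ after a number of steps that depends only on $q$. Each
level adds a constant number of labels and forests, and contributes a polynomial factor.
Trying the budgets in increasing order completes the proof.
\end{proof}

\section{Two Inputs in Polynomial Space}\label{sec:two}

With two inputs, only $F_2$ has to be separated once the groups are chosen. For a bipartition
$(Y,Z)$ of $X$, call a subforest of $F_2$ \emph{monochromatic} if the label set of each of
its components lies in $Y$ or in $Z$. We use the following result.

\begin{lemma}[{\cite[Section~6.1]{Shi26}}]\label{lem:color}
Let $Y,Z$ be nonempty, and let $b\ge0$ be an integer. A depth-first search of polynomial depth
lists, in $O^*(\varphi^b)$ time, monochromatic subforests $F'$ of $F_2$ such that the numbers
$i(F')=\ord(F')-\ord(F_2)$ satisfy
\[
  i(F')\le b\qquad\text{and}\qquad\sum_{F'}\varphi^{-i(F')}\le1 .
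\]
Every monochromatic subforest $H$ with $\ord(H)\le\ord(F_2)+b$ is a subforest of a listed
forest.
\end{lemma}

In~\cite{Shi26}, $H$ is an \af for $F_2$ and a second forest whose two components have label
sets $Y$ and $Z$. The search depends on that second forest only through $Y$ and $Z$. To obtain
the form above, construct it by joining the components of $H$ on each side into one tree.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
A \emph{pair solver} takes $(F_1,F_2;\kappa)$ and returns an \af, which is an \maf whenever
$m(F_1,F_2)\le\ord(F_2)+\kappa$. Since $\sigma_{\max}(F_1,F_2)\ge\ord(F_2)$, the algorithm
$\cA_0$ is a pair solver. Let $\cA$ be a pair solver that uses $O^*(\varphi^{x\kappa})$ time
and polynomial space, where $0\le x\le2$. We construct a new pair solver from it.

Let $G$ be an \maf within the budget. Apply Corollary~\ref{cor:groups} with $F_2$ as the first
forest. Afterwards each component of $F_2$ contains at most $d+1$ blocks of $G$, and
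$g=|G|-\ord(F_2)\le\kappa$. Fix a set $E$ of $g$ edges of $F_2$ whose removal leaves one
component for each block of $G$. For every edge of $E$, put a token on each of the two blocks at
its ends. There are $2g$ tokens, at most $d$ on each block.

Next apply Lemma~\ref{lem:tokens} with $F_1$ as the first forest and $\Delta=12d$. A deletion
does not affect $F_2$. A marking cuts an edge of $F_2$ that is used by $G$ and hence is not in
$E$; we let the tokens follow the ends of their edges. Thus $g$ and $E$ keep their properties,
and we obtain at most $q$ groups with at most $24d$ tokens each.

Assign each group to $Y$ or $Z$ by a fair coin. Let $g_Y$ and $g_Z$ count the edges of $E$ with
both tokens in $Y$ and with both tokens in $Z$, respectively. Each count has expectation at
least $g/4$, and one coin changes it by at most $24d$. Put $\eta=24d\sqrt q$. By the bounded
differences inequality~\cite{McD}, each count falls below $g/4-\eta$ with probability at most
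$\exp(-2)<1/2$. Some assignment therefore satisfies
\[
  g_Y\ge g/4-\eta\qquad\text{and}\qquad g_Z\ge g/4-\eta .
\]
If one side is empty, then $g\le4\eta$, and $\cA_0$ with budget $\lfloor4\eta\rfloor$ finds an
\maf. Assume that both sides are nonempty.

Let $H$ be obtained from $F_2$ by deleting the edges of $E$ that have one token on each side.
This forest is monochromatic, and the number of deleted edges is
$g-g_Y-g_Z\le\kappa/2+2\eta$. Lemma~\ref{lem:color}, with $b=\lfloor\kappa/2+2\eta\rfloor$, lists
a forest $F'$ that has $H$, and hence $G$, as a subforest. Write $i=i(F')$. Since
$\ord(F'[Z])\le\ord(H[Z])=|G_Z|-g_Z$, we get
\[
  |G_Y|-\ord(F'[Y])=g-i-\bigl(|G_Z|-\ord(F'[Z])\bigr)\le g-i-g_Z\le3\kappa/4+\eta-i .
\]
The same bound holds with the sides exchanged. No component of $F_1$ or $F'$ meets both sides.
Running $\cA$ on $(F_1[Y],F'[Y])$ and on $(F_1[Z],F'[Z])$ with budget
$\lfloor3\kappa/4+\eta\rfloor-i$ therefore produces an \maf.

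The new solver tries all choices of the two groupings and of the assignment. For each choice it
makes the call to $\cA_0$ and tries all listed forests $F'$, skipping those with a negative side
budget. It converts the results by Lemma~\ref{lem:marker}(i) and keeps the best one. All
enumerations are depth-first, so the space remains polynomial.

For one choice, the side calls cost, up to a polynomial factor,
\[
  \sum_{F'}\varphi^{x(3\kappa/4+\eta-i(F'))}
  \le\varphi^{x(3\kappa/4+\eta)}\max_{0\le i\le b}\varphi^{(1-x)i}
  \le\varphi^{\kappa\max\{1,x\}/2+x\kappa/4+4\eta}.
\]
The search and the call to $\cA_0$ cost $O^*(\varphi^{\kappa/2+8\eta})$. Moreover,
$\eta=48\kappa/\sqrt q+O_q(1)$. The exponent $x$ is thus replaced by
\[
  \tfrac12\max\{1,x\}+\tfrac14x+\delta,\qquad\text{where }\delta=384/\sqrt q .
\]
For $\delta\le1/4$, this map is a contraction of $[0,2]$ with fixed point $(2+4\delta)/3$. Start
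from $\cA_0$, for which $x=2$. For sufficiently large $q$, a fixed number of compositions gives a
base of at most $\varphi^{2/3}+\varepsilon$. Finally, $\varphi^{2/3}=1.3782\ldots$
\end{proof}

\section{Conclusion}

We have shown that an \maf for any number of rooted binary trees or forests can be found in
$O^*(1.694^{k^*})$ time. For two trees, $O^*(1.379^{k^*})$ time and polynomial space suffice.

We did not reach base $\varphi$ for three or more trees, and we leave this as the main open
question. In our analysis, the loss comes from the factor $\varphi^2$ paid for every split inside
an eliminated group, even when that split affects no other group. A sharper count of the distinct
outcomes in Lemma~\ref{lem:elim} could lower the base.

In the generality of Theorem~\ref{thm:main}, the problem is at least as hard as \textsc{Vertex
Cover} with the same parameter. Given a graph, take one forest with a two-leaf tree $(a_v,b_v)$
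for each vertex $v$. For each edge $uv$, add a copy of this forest in which the trees of $u$ and
$v$ are replaced by $((a_u,a_v),(b_u,b_v))$. The pairs that an \af keeps intact form an
independent set, and every independent set arises in this way. The gap is therefore the vertex
cover number. It would also be interesting to extend the elimination rules to unrooted trees.

\end{document}
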